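\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Crt}{Crt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\mn}{\mathrm{min}}
\newcommand{\detp}{{\det}_{+}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assn}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

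\title{Complexity of Elastic Manifolds in Large Volume and Any Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the equilibria of a $d$-dimensional elastic manifold with $N$ components in a Gaussian random medium. Pinning theory predicts that, at weak disorder and weak confinement, their number is exponential in the number of Larkin domains. We prove this law for the expected numbers of critical points and of local minima: both are $\exp(\Theta(N(L/\ell)^d))$, where $L$ is the side length and $\ell$ is the Larkin length. This holds for $d=1,2,3$ and every $N$, with constants independent of $N$, and it extends to tensorial and long-range elasticity. We also show that the $N=\infty$ formulas of Fyodorov and Le Doussal are lower bounds at every finite $N$, and that they become exact as $N\to\infty$ uniformly in the volume. The main tool is an inequality for the expected absolute determinant of a random Schr\"odinger operator, which we prove by a maximum principle on the space of Green's functions.
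\end{abstract}

\noindent\emph{Keywords and phrases:} Elastic manifold, Larkin length, landscape complexity, Kac--Rice formula, random determinants, Dyson equation.

\tableofcontents

\section{Introduction}

\subsection{History and motivations.}

The elastic manifold is the standard model of an ordered structure pinned by impurities. A configuration assigns a displacement in $\R^N$ to each site of a $d$-dimensional lattice. Its energy is the sum of an elastic term and a random potential. Domain walls have $N=1$, a vortex line in a superconductor has $(d,N)=(1,2)$, and a lattice of such lines has $(d,N)=(3,2)$; see the review \cite{BFGLV}.

The physical theory goes back to Larkin and Ovchinnikov \cite{Lar,LO}. When $d<4$, weak disorder selects a large scale $\ell$, the \emph{Larkin length}. A piece of the manifold much smaller than $\ell$ should have one equilibrium, while larger pieces should have many. Thus a sample of side $L$ should behave like a collection of $(L/\ell)^d$ metastable domains.

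The Kac--Rice formula, first applied to high-dimensional random landscapes by Fyodorov \cite{Fyo}, turns this picture into a question about random matrices. Fyodorov, Le Doussal, Rosso and Texier \cite{FLRT} expressed the mean number of equilibria through the mean absolute determinant of an Anderson Hamiltonian. For $d=N=1$ they related it to a generalized Lyapunov exponent, and found the growth $\exp(CL/\ell)$, with $C\approx0.46$ computed numerically. That analysis is specific to one dimension.

Fyodorov and Le Doussal \cite{FLD} then treated the limit $N\to\infty$. They found formulas for the complexities of critical points and of local minima, which give the growth $\exp(CN(L/\ell)^d)$ for all $d<4$. Their formulas were proved by Ben Arous, Bourgade and McKenna \cite{BBM2}, using the determinant asymptotics of \cite{BBM1}, on a lattice that stays fixed as $N\to\infty$. For the free energy in high codimension, see Ben Arous and Kivimae \cite{BK}.

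In the physical systems, however, $N$ is small and the volume is large. In this regime we do not know of a determination of the order of the complexity in the literature when $d=2$ or $d=3$.

\subsection{Results.}

Write $\Crt^{\tot}$ and $\Crt^{\mn}$ for the numbers of critical points and of local minima of the energy; the definitions are in Section \ref{sec:results}. Theorem \ref{thm:larkin} shows that, for $d\leq3$, weak confinement and large $L$,
\begin{equation}\label{eqn:intro}
 cN(L/\ell)^d\leq\log\E[\Crt^{\mn}]\leq\log\E[\Crt^{\tot}]\leq CN(L/\ell)^d .
\end{equation}
The constants depend neither on $N$ nor on the strength of the disorder. The proof does not use any ordering of configurations, or any sign condition on the Green's function. It therefore allows elastic energies that couple the components, as in a vortex lattice, and dispersion relations $|k|^\alpha$ with any $\alpha>d/2$. As a consequence, the Larkin--Ovchinnikov estimate is an upper bound for the pinning force in every codimension (Corollary \ref{cor:force}).

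Theorem \ref{thm:largeN} concerns the formulas of \cite{FLD}. We show that they bound the two complexities from below for every $N$ and $L$, with no error term. We also show that the difference vanishes as $N\to\infty$, uniformly in $L$. In particular, the formulas remain valid if the thermodynamic limit is taken first.

\subsection{Determinants and the Dyson equation.}

Both theorems are statements about $\E|\det(K+Z)|$, where $K$ is the elastic operator and $Z$ is a block-diagonal Gaussian matrix with independent $N\times N$ blocks. For large blocks, the approach of \cite{BBM1,BBM2} is to replace the spectral measure by the solution of a Dyson equation. For fixed $N$ this replacement is not exact.

There is a further difficulty at short distances. Take $d=3$, and let $G$ be the Green's function cut off at the scale $\ell$. The first term $\Tr(GZ)$ in the expansion of the log-determinant has variance of order $N\ell^{-1}$ per site. The quantity in \eqref{eqn:intro} is only of order $N\ell^{-3}$ per site. A sharp upper bound must therefore detect a large cancellation, despite the absolute value.

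Without the absolute value, the cancellation is the identity $\E\det(K+Z)=\det K$. This is a form of dimensional reduction \cite{PS}, and for $N=1$ it is recorded in \cite{FLRT}. Our main step is to combine an infinitesimal version of it with the fact that a determinant is affine along rank-one directions. We regard $\E|\det(1+(Z-m)G)|$ as a function of an \emph{arbitrary} real matrix $G$, and compare it with an explicit barrier. At a point where the ratio is largest, rank-one moves show that the rows of $G$ are not too long. The heat equation then shows that the ratio is at most one. The outcome, Proposition \ref{prop:det}, is an inequality whose right-hand side involves only deterministic quantities.

Section \ref{sec:results} states the results and Section \ref{sec:proofs} proves them.

\subsection*{Notations.}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\hs{M}^2=\Tr M^*M$. A scalar added to a matrix stands for a multiple of the identity. A vector indexed by sites is identified with the corresponding diagonal matrix, acting in the same way on each component. The $N\times N$ blocks of a matrix $M$ are written $M_{xy}$. For symmetric $M$, we set $\detp M=\det M$ if $M$ is positive definite, and $\detp M=0$ otherwise.

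\section{Main results}\label{sec:results}

Let $\Omega=(\Z/L\Z)^d$ and $n=L^d$. Let $(V_x)_{x\in\Omega}$ be independent centered Gaussian fields on $\R^N$, almost surely of class $C^3$, with
\[
 \E[V_x(v)V_x(w)]=NB\Big(\frac{|v-w|^2}{N}\Big),\qquad \sigma^2:=-2B'(0)>0,\qquad t:=4B''(0)>0 .
\]
This is the normalization of \cite{FLD,BBM2}. The parameter $t$ measures the strength of the disorder. Let $K$ be a real, positive definite operator on $(\R^N)^\Omega$ that commutes with the translations of $\Omega$. The energy of a configuration $u\in(\R^N)^\Omega$ is
\[
 \mathcal H(u)=\frac12\ip{u,Ku}+\sum_{x\in\Omega}V_x(u_x).
\]
We study the annealed complexities per degree of freedom,
\[
 \Sigma^{\tot}=\frac1{nN}\log\E[\Crt^{\tot}],\qquad \Sigma^{\mn}=\frac1{nN}\log\E[\Crt^{\mn}].
\]

In Fourier space, $K$ acts by Hermitian $N\times N$ matrices $\widehat K(k)$, where $k\in\frac{2\pi}{L}\Z^d\cap(-\pi,\pi]^d$.

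\begin{assn}\label{assn}
There are $\alpha>d/2$, $b\geq1$ and $\mu>0$ such that, for all $k$,
\[
 b^{-1}(\mu+|k|^\alpha)\leq\widehat K(k)\leq b(\mu+|k|^\alpha).
\]
\end{assn}

The main example is $K=\mu-\Delta$, where $\Delta$ is the lattice Laplacian. Then $\alpha=2$, and the assumption holds for $d\leq3$ with a universal $b$. The parameter $\mu$ is the strength of the confinement. We define the Larkin length by
\[
 \ell=t^{-1/(2\alpha-d)} .
\]

\subsection{Results.}

\begin{thm}\label{thm:larkin}
Suppose that Assumption \ref{assn} holds. There are $c,C>0$, depending only on $d$, $\alpha$ and $b$, such that the following holds for all $N\geq1$, $t\leq1$ and $L\geq C\ell$. We have
\begin{equation}\label{eqn:upper}
 \Sigma^{\mn}\leq\Sigma^{\tot}\leq C\ell^{-d}+CL^{-d}\log\Big(1+\frac{\ell^{-\alpha}}{\mu}\Big).
\end{equation}
If in addition $\mu\leq c\ell^{-\alpha}$, then
\begin{equation}\label{eqn:lower}
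 \Sigma^{\tot}\geq\Sigma^{\mn}\geq c\ell^{-d}.
\end{equation}
\end{thm}

\begin{rem}
The last term in \eqref{eqn:upper} comes from the mode $k=0$, and it vanishes as $L\to\infty$. Take $K=\mu-\Delta$, and let $L\to\infty$ and then $\mu\downarrow0$. Both complexities are then of order $t^{1/3}$, $t$ and $t^3$ in dimensions $1$, $2$ and $3$, respectively.
\end{rem}

As observed in \cite{FLRT,FLD}, a bound on the complexity limits the force that the medium can exert on an equilibrium.

\begin{cor}\label{cor:force}
Suppose that Assumption \ref{assn} holds and that $t\leq1$. There is $C=C(d,\alpha,b)$ such that, for $L\geq L_0(d,\alpha,b,\mu,t)$ and with probability at least $1-e^{-N(L/\ell)^d}$, every critical point $u$ of $\mathcal H$ satisfies
\[
 \frac1{\sqrt N}\Big|\frac1n\sum_{x\in\Omega}\nabla V_x(u_x)\Big|\leq C\frac{\sigma}{\sqrt t}\,\ell^{-\alpha}.
\]
\end{cor}

Here $\sigma/\sqrt t$ is the correlation length of the potential, so the right-hand side is the Larkin--Ovchinnikov estimate of the critical force.

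For the second theorem, let $\nu$ be the empirical spectral measure of $K$. Put $h(y)=\log(1+y)-\frac{y}{1+y}$, and define
\begin{equation}\label{eqn:formulas}
 S^{\tot}=\sup_{y\geq0}\Big\{\frac12\int\log\Big(1+\frac{y^2}{\lambda^2}\Big)\nu(\mathrm d\lambda)-\frac{y^2}{2t}\Big\},\qquad
 S^{\mn}=\sup_{m\geq0}\Big\{\int h\Big(\frac m\lambda\Big)\nu(\mathrm d\lambda)-\frac{m^2}{2t}\Big\}.
\end{equation}
Both vanish if $t\int\lambda^{-2}\nu(\mathrm d\lambda)\leq1$. Otherwise the maximizers solve
\[
 t\int\frac{\nu(\mathrm d\lambda)}{\lambda^2+y^2}=1,\qquad t\int\frac{\nu(\mathrm d\lambda)}{(\lambda+m)^2}=1 .
\]
For $K=\mu-\Delta$, these are the formulas of \cite{FLD} in variational form.

\begin{thm}\label{thm:largeN}
For all $d$, $L$, $N$, $t$ and $K$,
\begin{equation}\label{eqn:dysonlower}
 \Sigma^{\tot}\geq S^{\tot}\qquad\text{and}\qquad\Sigma^{\mn}\geq S^{\mn}.
\end{equation}
Suppose further that $K=K_0\otimes\mathrm{Id}_N$ for an operator $K_0$ on $\R^\Omega$. Then, with a universal constant $C$,
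\begin{equation}\label{eqn:dysontot}
 \Sigma^{\tot}\leq S^{\tot}+CN^{-1/3}.
\end{equation}
If also $K_0\geq\mu>0$, then for each $\varepsilon>0$ there is $N_0$, depending only on $\varepsilon$ and $\mu/\sqrt t$, such that
\begin{equation}\label{eqn:dysonmin}
 \Sigma^{\mn}\leq S^{\mn}+\varepsilon\qquad\text{for all }N\geq N_0 .
\end{equation}
\end{thm}

None of these errors depends on $L$. Hence, for $K=\mu-\Delta$ in any dimension, one may send $N$ and $L$ to infinity jointly or in either order. The result is always \eqref{eqn:formulas}, with $\nu$ the density of states of $\mu-\Delta$ on $\Z^d$. When $L\to\infty$ is taken first, this holds for both the upper and the lower limit in $L$.

\begin{rem}
For fixed $N$, Theorem \ref{thm:larkin} determines the order of the complexity. We do not prove that $\ell^d\Sigma^{\tot}$ converges as the disorder vanishes. Also, all our lower bounds concern expectations. The upper bounds pass to typical samples by Markov's inequality.
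\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries on the Hessian.}

In this subsection we reduce the problem to determinants, and record the algebraic property of the Hessian on which the proofs rest.

Differentiating the covariance shows that $\nabla V_x(v)$ is centered Gaussian with covariance $\sigma^2\mathrm{Id}_N$. It is independent of $Z_x=\nabla^2V_x(v)$, and
\begin{equation}\label{eqn:cov}
 \E[(Z_x)_{ij}(Z_x)_{kl}]=\frac tN(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\end{equation}
Let $Z$ be the block-diagonal matrix with independent blocks of this law. We can write $Z=\xi+W$, where the $\xi_x$ are centered Gaussians of variance $t/N$, the blocks $W_x$ are GOE matrices with $\E[(W_x)_{ij}^2]=t(1+\delta_{ij})/N$, and all of these are independent.

The following computation is from \cite{FLRT,FLD,BBM2}.

\begin{lem}\label{lem:kr}
We have
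\[
 \E[\Crt^{\tot}]=\frac{\E|\det(K+Z)|}{\det K},\qquad \E[\Crt^{\mn}]=\frac{\E\detp(K+Z)}{\det K}.
\]
For a Borel set $A\subset\R^{nN}$, the expected number of critical points with $Ku\in A$ is $\E[\Crt^{\tot}]\,\P(\sigma\mathbf g\in A)$, where $\mathbf g$ is a standard Gaussian vector.
\end{lem}

\begin{proof}
The gradient $\nabla\mathcal H(u)$ has the law of $Ku+\sigma\mathbf g$. It is independent of $\nabla^2\mathcal H(u)$, which has the law of $K+Z$. We apply the Kac--Rice formula \cite[Chapter 6]{AW}. Almost surely all critical points are nondegenerate, and their intensity at $u$ is $\E|\det(K+Z)|$ times the density of $\sigma\mathbf g$ at $Ku$. For minima, $|\det|$ is replaced by $\detp$. Now integrate in the variable $Ku$.
\end{proof}

Let $(E_j)$ list the following symmetric matrices, placed in each diagonal block in turn:
\[
 N^{-1/2}\mathrm{Id}_N,\qquad N^{-1/2}(e_ie_k^T+e_ke_i^T)\quad(i<k),\qquad (2/N)^{1/2}e_ie_i^T .
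\]
With independent standard Brownian motions $b_j$, put $Z(s)=\sum_jb_j(s)E_j$. Then $Z(t)$ has the law of $Z$. Omitting the multiples of the identity gives a process $W(s)$ such that $W(t)$ has the law of $W$.

The tensor in \eqref{eqn:cov} is symmetric in all four indices. Consequently, for every matrix $M$,
\begin{equation}\label{eqn:key}
 \sum_jE_jME_j=\sum_j\Tr(E_jM)E_j=\mathcal S[M],\qquad
 \mathcal S[M]:=\bigoplus_{x\in\Omega}\frac{\Tr M_{xx}+M_{xx}+M_{xx}^T}{N}.
\end{equation}

\begin{lem}\label{lem:mart}
For every complex matrix $M$, the polynomial $y\mapsto\det(M+\sum_jy_jE_j)$ is harmonic. In particular, $\det(M+Z(s))$ is a martingale.
\end{lem}

\begin{proof}
Where the matrix has an inverse $G$, the Laplacian equals the determinant times
\[
 \sum_j\big[(\Tr E_jG)^2-\Tr(E_jGE_jG)\big].
\]
This vanishes by \eqref{eqn:key}. The general case follows by continuity in $M$.
\end{proof}

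We will use two further facts. First, applying $\log x\leq\frac12(x^2-1)$ to the singular values gives
\begin{equation}\label{eqn:amgm}
 \log|\det M|\leq\tfrac12\big(\hs{M}^2-D\big)\qquad\text{for }M\in\C^{D\times D}.
\end{equation}
Second, $W(s)$ is an isotropic Gaussian vector for the Hilbert--Schmidt norm, with variance $2s/N$ in each direction. Thus the Poincar\'e inequality holds with constant $2s/N$, and every real $\Lambda$-Lipschitz function $F$ satisfies
\begin{equation}\label{eqn:herbst}
 \E e^{F(W(s))-\E F(W(s))}\leq e^{s\Lambda^2/N},\qquad
 \P\big(F(W(s))\leq\E F(W(s))-1\big)\leq e^{-N/(4s\Lambda^2)};
\end{equation}
see \cite[Chapters 3 and 5]{BLM}.

\subsection{An inequality for expected absolute determinants.}

The next proposition is the core of the paper. The matrix $G$ in it need not be symmetric or invertible, and the proof relies on this freedom.

\begin{prop}\label{prop:det}
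Let $p\geq1$ be an integer and let $\mathcal A$ be a finite family of vectors in $\R^{nN}$. Suppose that every standard basis vector can be written as $\sum_{a\in\mathcal A}c_aa$ with $\sum_a|c_a|\leq\rho$, where
\begin{equation}\label{eqn:small}
 1300\,p^2\rho^2t\leq1 .
\end{equation}
Then, for every real $nN\times nN$ matrix $G$ and every $m>0$,
\[
 \log\E\big|\det\big(1+(Z-m)G\big)\big|\leq-m\Tr G+2U(G),\qquad
 U(G):=m^2\hs{G}^2+\sum_{a\in\mathcal A}|G^Ta|^{2p}.
\]
\end{prop}

\begin{proof}
For $s\in[0,t]$, set
\[
 f(s,G)=\E\big|\det\big(1+(Z(s)-m)G\big)\big|,\qquad \Phi(s,G)=-m\Tr G+\Big(1+\frac st\Big)U(G).
\]
We show that $f\leq e^{\Phi}$ everywhere. The function $f$ is continuous and grows polynomially in $G$, while $\Phi$ grows at least quadratically. Hence $fe^{-\Phi}$ attains its maximum $R$ at some point $(s,G)$, which we now fix. Suppose that $R>1$.

By \eqref{eqn:amgm}, $\log f(0,G)\leq-m\Tr G+\frac12m^2\hs{G}^2\leq\Phi(0,G)$, so $s>0$. Also $f(s,0)=e^{\Phi(s,0)}=1$, so $G\neq0$ and $U:=U(G)>0$.

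\medskip
\noindent\emph{Step 1: rank-one moves.} Write $w_a=G^Ta$, and consider the positive semidefinite matrix
\[
 Q=m^2G^TG+\sum_a|w_a|^{2p-2}w_aw_a^T,\qquad \Tr Q=U .
\]
We claim that
\begin{equation}\label{eqn:Q}
 \|Q\|\leq5 .
\end{equation}
Let $v$ be a unit vector, let $q=v^TQv$, and put $G_\theta=G(1-(1-\theta)vv^T)$. The determinant of $1+(Z(s)-m)G_\theta$ is affine in $\theta$, and $G_1=G$. Therefore
\begin{equation}\label{eqn:affine}
 f(s,G)\leq2f(s,G_{1/2})+f(s,G_0).
\end{equation}
We have
\[
 |G_\theta^Ta|^2=|w_a|^2-(1-\theta^2)\ip{w_a,v}^2,\qquad \hs{G_\theta}^2=\hs{G}^2-(1-\theta^2)|Gv|^2 .
\]
Since $y^p-(y-z)^p\geq y^{p-1}z$ for $0\leq z\leq y$, it follows that $U(G_\theta)\leq U-\frac34q$ for $\theta\in\{0,\frac12\}$. For these $\theta$ we also have $m|\Tr G_\theta-\Tr G|\leq m|Gv|\leq\sqrt q$. Inserting $f\leq Re^\Phi$ into the right-hand side of \eqref{eqn:affine}, we obtain
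\[
 1\leq3\exp\Big(\sqrt q-\frac34q\Big).
\]
This forces $q\leq5$, which proves \eqref{eqn:Q}.

In particular $|w_a|^{2p}\leq5$, and hence $|w_a|^2\leq5$, for each $a$. By the hypothesis on $\mathcal A$, every row of $G$ has squared norm at most $\kappa:=5\rho^2$. This has two consequences:
\begin{equation}\label{eqn:rows}
 \mathcal S[GG^T]\leq3\kappa,\qquad\qquad \sum_j\big(\Tr E_jGT\big)^2\leq3\kappa\hs{T}^2\quad\text{for every real }T.
\end{equation}
For the first, note that $0\leq(GG^T)_{xx}\leq\Tr(GG^T)_{xx}\leq N\kappa$. For the second, put $M=GT$. By \eqref{eqn:key}, the sum equals
\[
 \frac1N\sum_x\big[(\Tr M_{xx})^2+\Tr M_{xx}^2+\hs{M_{xx}}^2\big].
\]
By Cauchy--Schwarz, each of the three terms in the bracket is at most $N\kappa\sum_y\hs{T_{yx}}^2$.

\medskip
\noindent\emph{Step 2: the heat equation.} For $y=(y_j)$ near zero, put $Y=\sum_jy_jE_j$ and $G(y)=G(1+YG)^{-1}$. We have the factorization
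\[
 1+(Y+Z(s')-m)G=\big[1+(Z(s')-m)G(y)\big](1+YG).
\]
Thus, for small $y$,
\[
 \varphi(s',y):=\E\big|\det\big(1+(Y+Z(s')-m)G\big)\big|=\det(1+YG)\,f(s',G(y)).
\]
The function $\varphi$ is smooth for $s'>0$, and it solves $\partial_{s'}\varphi=\frac12\Delta_y\varphi$. Put
\[
 \psi(s',y)=\det(1+YG)\,e^{\Phi(s',G(y))}.
\]
Then $\varphi\leq R\psi$ for $s'\leq s$ and small $y$, with equality at $(s,0)$. At that point $\partial_{s'}(\varphi-R\psi)\geq0$ and $\Delta_y(\varphi-R\psi)\leq0$. Hence
\begin{equation}\label{eqn:touch}
 \partial_{s'}\psi(s,0)\leq\tfrac12\Delta_y\psi(s,0).
\end{equation}

We compute both sides. Let $H_j=GE_jG$, and let $\Phi'$ and $\Phi''$ be the derivatives of $\Phi(s,\cdot)$ at $G$. At $y=0$,
\[
 \partial_j\det(1+YG)=\Tr E_jG,\qquad \partial_jG(y)=-H_j,\qquad \partial_j^2G(y)=2GE_jGE_jG .
\]
The Laplacian of $\det(1+YG)$ at zero is $\sum_j[(\Tr E_jG)^2-\Tr(E_jGE_jG)]=0$. Therefore
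\[
 \frac{\Delta_y\psi}{2\psi}(s,0)=\Phi'\Big[G\sum_j\big(E_jGE_j-\Tr(E_jG)E_j\big)G\Big]+\frac12\sum_j\Big(\Phi''[H_j,H_j]+\Phi'[H_j]^2\Big).
\]
The first term vanishes by \eqref{eqn:key}. This is the short-distance cancellation described in the introduction. Now \eqref{eqn:touch} reads
\begin{equation}\label{eqn:touch2}
 \frac Ut\leq\frac12\sum_j\Big(\Phi''[H_j,H_j]+\Phi'[H_j]^2\Big).
\end{equation}

\medskip
\noindent\emph{Step 3: the contradiction.} The Hessian of $w\mapsto|w|^{2p}$ is at most $4p^2|w|^{2p-2}$. By \eqref{eqn:key} and \eqref{eqn:rows}, every vector $a$ satisfies
\[
 \sum_j|H_j^Ta|^2=(G^Ta)^T\mathcal S[GG^T]\,G^Ta\leq3\kappa|G^Ta|^2 .
\]
The term $m^2\hs{G}^2$ is a sum of terms $|G^Ta|^2$, so the same estimates apply to it. Since $1+s/t\leq2$, we obtain
\[
 \sum_j\Phi''[H_j,H_j]\leq24p^2\kappa U .
\]
Next, differentiation gives $\Phi'[H_j]=\Tr(E_jGT)$, where
\[
 T=2\Big(1+\frac st\Big)\widetilde Q-mG,\qquad \widetilde Q=m^2G^TG+p\sum_a|w_a|^{2p-2}w_aw_a^T .
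\]
We have $0\leq\widetilde Q\leq pQ$. By \eqref{eqn:Q}, $\hs{\widetilde Q}^2\leq\|\widetilde Q\|\Tr\widetilde Q\leq5p^2U$. Hence $\hs{T}^2\leq2(80p^2+1)U\leq162p^2U$, and \eqref{eqn:rows} gives
\[
 \sum_j\Phi'[H_j]^2\leq486p^2\kappa U .
\]
Thus \eqref{eqn:touch2} implies $1\leq255p^2\kappa t=1275p^2\rho^2t$, which contradicts \eqref{eqn:small}.
\end{proof}

\subsection{Proof of the upper bound at the Larkin scale.}

We apply Proposition \ref{prop:det} to $G=(K+m)^{-1}$. If $\mathcal A$ consisted of multiples of the basis vectors, we would pay a constant for each site. To pay a constant for each Larkin domain instead, we use dyadic increments, as in Kolmogorov's continuity criterion. In this subsection, constants depend only on $d$, $\alpha$ and $b$.

\begin{proof}[Proof of \eqref{eqn:upper}]
Let $r=c_0\ell\leq L$, where $c_0\in(0,1)$ will be chosen below. Put $m=r^{-\alpha}$ and $G=(K+m)^{-1}$. Fix $\beta\in(0,1)$ with $2\beta<2\alpha-d$, and an integer $p>d/\beta$.

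For any $\varrho>0$, the number of nonzero frequencies with $|k|\leq\varrho$ is at most $C(\varrho L)^d$. Summing over dyadic shells, and using $L\geq r$ for the zero mode, we get
\[
 \frac1n\sum_k\frac{1+(r|k|)^{2\beta}}{(|k|^\alpha+m)^2}\leq C\theta^2,\qquad\theta:=r^{\alpha-d/2}.
\]
Write $e_{x,i}$ for the standard basis. We have $\|\widehat G(k)\|\leq b/(|k|^\alpha+m)$ and $|e^{\ii k\cdot z}-1|\leq2|k|^\beta|z|^\beta$. Parseval's identity then gives
\begin{equation}\label{eqn:holder}
 |Ge_{x,i}|\leq C\theta,\qquad |G(e_{x,i}-e_{y,i})|\leq C\theta\Big(\frac{|x-y|}{r}\Big)^{\beta}.
\end{equation}

Identify $\Omega$ with $\{0,\dots,L-1\}^d$. Let $\pi_jx=2^j\lfloor x/2^j\rfloor$, coordinate by coordinate, and let $J=\max(0,\lfloor\log_2r\rfloor)$. Let $\mathcal A$ consist of the following vectors, for $1\leq i\leq N$:
\[
 \frac{e_{x,i}}{\theta}\quad(x\in\pi_J\Omega),\qquad\qquad
 \Big(\frac r{2^j}\Big)^{\beta/2}\frac{e_{x,i}-e_{\pi_{j+1}x,i}}{\theta}\quad(0\leq j<J,\ x\in\pi_j\Omega).
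\]
Telescoping along $x,\pi_1x,\dots,\pi_Jx$ expresses $e_{x,i}$ as a combination of these vectors, with nonnegative coefficients whose sum is
\[
 \rho=\theta\Big(1+\sum_{j<J}(2^j/r)^{\beta/2}\Big)\leq C\theta .
\]
Since $\theta^2t=c_0^{2\alpha-d}$, we can choose $c_0$ so that \eqref{eqn:small} holds. By \eqref{eqn:holder} and $\beta p>d$,
\[
 U(G)\leq CnN\Big(m^2\theta^2+r^{-d}+\sum_{j<J}2^{-jd}(2^j/r)^{\beta p}\Big)\leq CnNr^{-d}.
\]

Now $K+Z=(1+(Z-m)G)(K+m)$. Lemma \ref{lem:kr} and Proposition \ref{prop:det} give
\[
 \Sigma^{\tot}\leq\int h\Big(\frac m\lambda\Big)\nu(\mathrm d\lambda)+Cr^{-d}.
\]
The function $h$ is increasing, and $h(y)\leq\min(y^2,\log(1+y))$. We sum over the shells $2^{i-1}<r|k|\leq2^i$ and treat $k=0$ separately. This bounds the integral by
\[
 Cr^{-d}\sum_{i\in\Z}2^{id}\,h\big(b\,2^{-(i-1)\alpha}\big)+\frac1n\log\Big(1+\frac{bm}\mu\Big).
\]
The series converges because $d<2\alpha$, and \eqref{eqn:upper} follows.
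\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:force}]
At a critical point, $\nabla V_x(u_x)=-(Ku)_x$. By Lemma \ref{lem:kr}, the expected number of critical points with $|n^{-1}\sum_x\nabla V_x(u_x)|>\sqrt Nf$ is
\[
 e^{nN\Sigma^{\tot}}\,\P\big(\chi_N^2>nNf^2/\sigma^2\big)\leq2^{N/2}\exp\Big(nN\Big(\Sigma^{\tot}-\frac{f^2}{4\sigma^2}\Big)\Big).
\]
Take $f=C\sigma\ell^{-d/2}=C\sigma t^{-1/2}\ell^{-\alpha}$ with $C$ large, and apply \eqref{eqn:upper} and Markov's inequality.
\end{proof}

\subsection{Proofs of the lower bounds.}

In this subsection we prove \eqref{eqn:dysonlower} and deduce \eqref{eqn:lower}, which completes the proof of Theorem \ref{thm:larkin}. For critical points we shift $Z$ by an imaginary multiple of the identity. For minima we use a real shift, and stop the determinant martingale when positivity is lost.

\begin{proof}[Proof of \eqref{eqn:dysonlower}]
Put $\tau=t(1+2/N)$. Since $\mathcal S[1]=1+2/N$, the variable $\Tr Z$ has variance $nN\tau$, and tilting by $e^{\theta\Tr Z}$ shifts $Z$ by $\theta\tau$. For polynomial observables this identity extends to complex $\theta$. Together with Lemma \ref{lem:mart}, it gives
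\[
 \E|\det(K+Z)|\geq\big|\E\big[\det(K+Z)e^{\ii y\Tr Z/\tau}\big]\big|=e^{-nNy^2/(2\tau)}|\det(K+\ii y)| .
\]
As $\tau\geq t$, this proves that $\Sigma^{\tot}\geq S^{\tot}$.

For minima, fix $m\geq0$ and put $K'=K+m$. The real shift gives
\begin{equation}\label{eqn:shift}
 \E\detp(K+Z)=e^{-nNm^2/(2\tau)}\,\E\big[\detp(K'+Z)e^{-m\Tr Z/\tau}\big].
\end{equation}
Consider the processes
\[
 D_s=\frac{\det(K'+Z(s))}{\det K'},\qquad P_s=\frac{\partial_z\det(K'+z+Z(s))|_{z=0}}{\det K'} .
\]
Both are polynomials in Brownian motions, and both are martingales by Lemma \ref{lem:mart}. Let $s_*$ be the first zero of $D$. Before this time $K'+Z(s)$ is positive definite, so $P_{s\wedge s_*}\geq0$. Moreover, $D_{t\wedge s_*}$ is a probability density, and
\[
 D_{t\wedge s_*}\leq\frac{\detp(K'+Z(t))}{\det K'} .
\]
By \eqref{eqn:key}, the covariation of $D_s$ with $\Tr Z(s)$ has rate $(1+2/N)P_s$. Therefore
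\[
 \E\big[D_{t\wedge s_*}\Tr Z(t)\big]=\frac\tau t\int_0^t\E\big[P_s\mathbf 1_{s<s_*}\big]\dd s\leq\frac\tau t\int_0^t\E[P_{s\wedge s_*}]\dd s=\tau\Tr(K')^{-1}.
\]
We apply Jensen's inequality under the density $D_{t\wedge s_*}$. It shows that the expectation on the right of \eqref{eqn:shift} is at least $\det K'\exp(-m\Tr(K')^{-1})$. Hence
\begin{equation}\label{eqn:minlower}
 \Sigma^{\mn}\geq\int h\Big(\frac m\lambda\Big)\nu(\mathrm d\lambda)-\frac{m^2}{2t}.
\end{equation}
Taking the supremum over $m$ finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eqn:lower}]
Let $r=C_1\ell$ with $C_1\geq1$, and let $m=r^{-\alpha}$. Suppose that $L\geq r$ and $\mu\leq m$. Since $r\geq1$, there are at least $c_d(L/r)^d$ frequencies with $|k|\leq1/r$. For each of them, $\widehat K(k)\leq2bm$. As $h$ is nonnegative and increasing, \eqref{eqn:minlower} gives
\[
 \Sigma^{\mn}\geq c_d\,h\Big(\frac1{2b}\Big)r^{-d}-\frac{r^{-2\alpha}}{2t}=r^{-d}\Big(c_d\,h\Big(\frac1{2b}\Big)-\frac12C_1^{d-2\alpha}\Big).
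\]
The last factor is positive when $C_1$ is large.
\end{proof}

\subsection{Proof of the large-$N$ formula for total critical points.}

From now on $K=K_0\otimes\mathrm{Id}_N$. Dividing $K$ and $Z$ by $\sqrt t$, we may assume that $t=1$. As in \cite{FLD,BBM2}, we first average over $W$ for fixed $\xi$. To keep the error proportional to the volume, we follow a path adapted to the complex Burgers equation, which is the dynamical form of the Dyson equation. For the use of characteristics in random matrix theory, see for instance \cite{Pas,vSW}.

For $\zeta\in\C^\Omega$ with $\im\zeta_x\geq\eta>0$ for all $x$, and for $s\in[0,1]$, put
\[
 G=(K+\zeta+W(s))^{-1},\qquad g_x=\frac1N\Tr G_{xx},\qquad \bar g_x=\E g_x .
\]
The matrix $G$ is complex symmetric, $\|G\|\leq1/\eta$, and $\im g_x\leq0$. The differential of $g_x$ in $W$ has norm at most $N^{-1/2}\eta^{-2}$. The Poincar\'e inequality therefore gives
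\begin{equation}\label{eqn:var}
 \E|g_x-\bar g_x|^2\leq\frac2{N^2\eta^4}.
\end{equation}

\begin{proof}[Proof of \eqref{eqn:dysontot}]
Take $\eta=\frac14N^{-1/3}$ and set $F(s,\zeta)=\frac1N\E\log|\det(K+\zeta+W(s))|$. All constants in this proof are universal. The differential of $F$ in $\zeta$ is $\re\sum_x\bar g_x\,\mathrm d\zeta_x$. By the heat equation and \eqref{eqn:var},
\[
 \partial_sF=-\frac12\re\sum_x\E\Big[g_x^2+\frac{\Tr G_{xx}^2}{N^2}\Big]\leq-\frac12|\re\bar g|^2+\frac12|\im\bar g|^2+Cn\eta .
\]

Fix $\xi\in\R^\Omega$, and define a path by
\[
 \zeta(s)=\big(\eta+(1-\eta)s\big)\xi+\ii\gamma(s),\qquad \gamma'(s)=\im\bar g(s,\zeta(s)),\qquad\gamma(1)=\eta\mathbf 1 .
\]
We solve this equation backwards in time. Its right-hand side is bounded, Lipschitz in $\gamma$, and coordinatewise nonpositive. So the solution exists on $[0,1]$ and satisfies $\gamma_x(s)\geq\eta$. Along the path,
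\[
 \frac{\mathrm d}{\mathrm ds}F(s,\zeta(s))\leq(1-\eta)\ip{\xi,\re\bar g}-\frac12|\re\bar g|^2-\frac12|\gamma'|^2+Cn\eta
 \leq\frac{(1-\eta)^2}2|\xi|^2-\frac12|\gamma'|^2+Cn\eta .
\]
Writing $\gamma=\gamma(0)$ and integrating, we obtain
\begin{equation}\label{eqn:char}
 F(1,\xi+\ii\eta)\leq\log|\det(K_0+\eta\xi+\ii\gamma)|+\frac{(1-\eta)^2}2|\xi|^2-\frac12|\gamma-\eta\mathbf 1|^2+Cn\eta .
\end{equation}

Next we bound the deterministic determinant. Let $y$ be a maximizer in the definition of $S^{\tot}$, with $t$ replaced by $1+\eta$. Put $\Gamma=(K_0^2+y^2)^{-1/2}$. By translation invariance, all diagonal entries of $\Gamma^2$ equal $X:=\int(\lambda^2+y^2)^{-1}\nu(\mathrm d\lambda)$. Optimality in the variable $y^2$ gives
\[
 X\leq\frac1{1+\eta},\qquad \frac{y^2}{1+\eta}=y^2X\leq1 .
\]
Since $\hs{\Gamma K_0}^2=n-ny^2X$, it follows that
\begin{equation}\label{eqn:dual}
 -\log\det\Gamma+\frac12\big(\hs{\Gamma K_0}^2-n\big)\leq\log\det K_0+n\Big(S^{\tot}+\frac\eta2\Big).
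\end{equation}
We separate real and imaginary parts, and use $|v+w|^2\leq(1+\epsilon)|v|^2+(1+\epsilon^{-1})|w|^2$, first with $\epsilon=2\eta$ and then with $\epsilon=\eta$. This gives
\begin{align*}
 \hs{\Gamma(K_0+\eta\xi+\ii\gamma)}^2&=\hs{\Gamma(K_0+\eta\xi)}^2+X|\gamma|^2\\
 &\leq\hs{\Gamma K_0}^2+\Big(\eta^2+\frac\eta2\Big)|\xi|^2+|\gamma-\eta\mathbf 1|^2+3n\eta .
\end{align*}
Apply \eqref{eqn:amgm} to $\Gamma(K_0+\eta\xi+\ii\gamma)$, and combine the result with \eqref{eqn:char} and \eqref{eqn:dual}. The terms in $\gamma$ cancel. Since $(1-\eta)^2+\eta^2+\eta/2\leq1-\eta$ for $\eta\leq\frac14$, we find
\[
 F(1,\xi+\ii\eta)\leq\log\det K_0+n(S^{\tot}+C\eta)+\frac{1-\eta}2|\xi|^2 .
\]

Finally, $|\det(K+\xi+W)|\leq|\det(K+\xi+\ii\eta+W)|$, and the logarithm of the latter is $\sqrt{nN}/\eta$-Lipschitz in $W$. By \eqref{eqn:herbst}, and since each $\xi_x$ has variance $1/N$,
\[
 \E|\det(K+Z)|\leq e^{n/\eta^2}\,\E e^{NF(1,\xi+\ii\eta)}\leq\det K\cdot e^{nN(S^{\tot}+C\eta)}\,e^{n/\eta^2}\,\eta^{-n/2}.
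\]
The last two factors are at most $e^{CnN\eta}$, because $1/N=64\eta^3$.
\end{proof}

\subsection{Proof of the large-$N$ formula for local minima.}

We keep $t=1$. If $\int\lambda^{-2}\nu(\mathrm d\lambda)\leq1$, then $S^{\tot}=0\leq S^{\mn}$, and \eqref{eqn:dysonmin} follows from \eqref{eqn:dysontot}. Otherwise, choose $m>0$ so that the spectral measure $\nu'$ of $K'=K+m$ satisfies
\[
 \int\lambda^{-2}\nu'(\mathrm d\lambda)=1,\qquad\text{and put}\qquad g_*=\int\lambda^{-1}\nu'(\mathrm d\lambda).
\]
Then $m\leq1$ and $g_*\leq1$. The Dyson equation places the left edge of the spectrum of $K'+W$ at $-g_*$. We need one half of this statement, with a probability bound that is exponential in $nN^2$. The derivation of the approximate Dyson equation below is standard; compare \cite{KP}.

\begin{lem}\label{lem:edge}
For each $\varepsilon\in(0,1)$ there are $c>0$ and $N_1$, depending only on $\varepsilon$ and $\mu$, such that
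\[
 \P\big(K'+g_*-\varepsilon+W>0\big)\leq e^{-cnN^2}\qquad\text{for }N\geq N_1 .
\]
\end{lem}

\begin{proof}
Let $\eta\in(0,1)$ and $G=(K'+g_*+\ii\eta+W)^{-1}$. By translation invariance, $\bar g_x$ does not depend on $x$; call it $\bar g$. Put $\omega=g_*+\ii\eta-\bar g$, so that $\im\omega\geq\eta$. Gaussian integration by parts gives
\[
 (K'+\omega)\E G=1+\E\Big[\bigoplus_x\Big(g_x-\bar g+\frac{G_{xx}}N\Big)\,G\Big].
\]
Multiply by $(K'+\omega)^{-1}$, take the normalized trace, and use \eqref{eqn:var}. We obtain
\begin{equation}\label{eqn:dyson}
 \bar g=\int\frac{\nu'(\mathrm d\lambda)}{\lambda+\omega}+e,\qquad|e|\leq\frac3{N\eta^4}.
\end{equation}
We take $N\geq6\eta^{-5}$, so that $|e|\leq\eta/2$.

Write $\ip{\cdot}$ for the average under the probability measure $\lambda^{-2}\nu'(\mathrm d\lambda)$, and put $q=\omega/(\lambda+\omega)$. Equation \eqref{eqn:dyson} and its imaginary part can be rewritten as
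\[
 \omega\ip{q}=\ii\eta-e,\qquad \im\omega\cdot\big(2\re\ip{q}-\ip{|q|^2}\big)=\eta-\im e\geq\frac\eta2 .
\]
In particular $\ip{|q|^2}\leq2|\ip q|\leq3\eta/|\omega|$. On the other hand $\ip{\lambda^2}=1$, so Jensen's inequality gives $\ip{|q|^2}\geq|\omega|^2/(1+|\omega|)^2$. Hence $|\omega|\leq C\eta^{1/3}$ for small $\eta$. Since $\lambda\geq\mu$, we deduce, for $\eta$ small in terms of $\mu$, that
\[
 1+\frac{\E\hs{G}^2}{nN}=\frac{\im\omega}\eta\geq\frac1{4|\ip q|}\geq\frac{\mu-|\omega|}{4|\omega|}.
\]
We may therefore fix $\eta=\eta(\varepsilon,\mu)$ so that $\E\hs{G}^2/(nN)\geq\varepsilon^{-2}+1$.

On the event in the lemma, $\hs{G}^2/(nN)\leq\varepsilon^{-2}$. This random variable equals $-\im\Tr G/(\eta nN)$, so it is $\eta^{-3}(nN)^{-1/2}$-Lipschitz in $W$. By \eqref{eqn:herbst}, the event has probability at most $\exp(-\eta^6nN^2/4)$.
\end{proof}

\begin{proof}[Proof of \eqref{eqn:dysonmin}]
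Let $\varepsilon\in(0,1)$ and $\bar\xi=n^{-1}\sum_x\xi_x$. We split $\E\detp(K+\xi+W)$ according to whether $\bar\xi$ exceeds $\xi_*:=m+g_*-\varepsilon$.

For the first part, shift every $\xi_x$ by $m$. The quantity $S^{\tot}$ associated with $K'$ is zero, so \eqref{eqn:dysontot} gives
\begin{align}
 \E\big[\detp(K+Z)\mathbf 1_{\bar\xi>\xi_*}\big]&=e^{-nNm^2/2}\,\E\big[\detp(K'+Z)e^{-nNm\bar\xi}\mathbf 1_{\bar\xi>g_*-\varepsilon}\big]\notag\\
 &\leq\det K'\cdot\exp\Big(nN\Big(-\frac{m^2}2-mg_*+\varepsilon+CN^{-1/3}\Big)\Big).\label{eqn:good}
\end{align}

For the second part, we reduce to constant $\xi$ by concavity, as \cite{BBM2} do for the limiting variational problem. The function $\detp$ is log-concave and nondecreasing on symmetric matrices. By Pr\'ekopa's theorem \cite{Pre}, marginals of log-concave functions are log-concave. Hence $\Psi(\xi)=\E_W\detp(K+\xi+W)$ is log-concave. It is also invariant under translations of $\Omega$, and averaging over them gives $\Psi(\xi)\leq\Psi(\bar\xi\mathbf 1)$. By monotonicity, Cauchy--Schwarz and Lemma \ref{lem:edge},
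\[
 \E\big[\detp(K+Z)\mathbf 1_{\bar\xi\leq\xi_*}\big]\leq\Psi(\xi_*\mathbf 1)\leq e^{-cnN^2/2}\,\E\big[\det(K'+g_*-\varepsilon+W)^2\big]^{1/2}.
\]
The diagonal blocks of $(K')^{-2}$ equal $\mathrm{Id}_N$. Thus $\hs{(K')^{-1}M}=\hs{M}$ for every block-diagonal $M$. Since $|g_*-\varepsilon|\leq1$, the arithmetic--geometric mean inequality gives
\[
 \frac{|\det(K'+g_*-\varepsilon+W)|}{\det K'}\leq\Big(2+\frac{\hs{W}}{\sqrt{nN}}\Big)^{nN}\leq\exp\big(nN+\sqrt{nN}\,\hs{W}\big).
\]
We have $\E\hs{W}^2\leq2nN$. By \eqref{eqn:herbst}, the right-hand side has second moment at most $e^{CnN}$. So the second part is at most $\det K'\exp(CnN-cnN^2/2)$.

Recall that $m,g_*\leq1$. When $N$ is large in terms of $\varepsilon$ and $\mu$, the second part is therefore smaller than the bound in \eqref{eqn:good}. Finally,
\[
 \frac1{nN}\log\frac{\det K'}{\det K}-mg_*-\frac{m^2}2=\int h\Big(\frac m\lambda\Big)\nu(\mathrm d\lambda)-\frac{m^2}2\leq S^{\mn}.
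\]
Thus $\Sigma^{\mn}\leq S^{\mn}+2\varepsilon$ for all such $N$. This completes the proof of Theorem \ref{thm:largeN}.
\end{proof}

\end{document}
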